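\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Main}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\Iso}{\mathrm{Iso}}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\Sym}{Sym}
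\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Symmetries of the Nonlinear Sigma Model via Cartan's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nguyen's theorem on anomalies of the two-dimensional
nonlinear sigma model. The main observation is that every Killing field of the
target acts on the regulated Batalin-Vilkovisky complex through a Cartan
homotopy formula. An explicit substitution then turns the canonical
diffeomorphism covariant quantization into one that also preserves the
isometries, with no further renormalization. It follows that the obstruction
left open by the theorem for homogeneous targets is always zero, and that
isometries are free of anomalies for every Riemannian target.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The two-dimensional nonlinear sigma model is the basic example of a
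renormalizable field theory whose symmetries act nonlinearly on its fields.
Perturbation theory begins with a choice of point in the target and of
coordinates around it. Both the independence of these choices and the isometries
of the target must then be recovered order by order in $\hbar$. The $O(N)$-model
was treated in \cite{BLZ}, Friedan \cite{Fr} put the general problem in
cohomological form, and compact coset spaces were studied in \cite{BBBCD}. Nguyen
\cite{Ng} gave a rigorous treatment to all orders using Costello's formulation
\cite{Cos} of the Batalin-Vilkovisky (BV) formalism. Grady and Williams \cite{GW}
later treated the model at one loop, without isometries, using $L_\infty$
methods. Our aim is to simplify the proof of the main theorem of \cite{Ng}.

We first describe the setting. The classical action of a map $\varphi$ from
$\R^2$ to a Riemannian manifold $(X,g)$ is
$\frac12\int g_{ij}(\varphi)\pd_\mu\varphi^i\pd_\mu\varphi^j$. Expanding it in
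normal coordinates about each $p\in X$ produces a family of field theories.
Diffeomorphism covariance means that this family is flat for the canonical
connection $\nabla$ on jets. A Lie algebra $\g$ of Killing fields supplies a
second symmetry, which acts nonlinearly on each member of the family. A
\emph{global quantization} is a family of renormalized interactions solving the
quantum master equation for $\nabla$. It has \emph{$\g$-symmetry} if it solves the
master equation for $\nabla$ and $\g$ together.

\begin{Main}\label{Main}
For the nonlinear sigma model with target $(X,g)$, the following hold in the
class of renormalizable quantizations invariant under the full isometry group
$\Iso(\R^2)$.
\begin{enumerate}
\item Diffeomorphism covariance is not anomalous: every global quantization
modulo $\hbar^k$ extends to all orders.
\item Let $\g$ be any finite-dimensional Lie algebra acting on $X$ by Killing
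fields. Then there is a global quantization with $\g$-symmetry to all orders.
\item Let $X=G/H$ with $G$ connected, $H$ compact, and $g$ invariant. Write
$\Met^G$ for the quotient of the $G$-invariant symmetric two-tensors by the
tensors $\cL_vg$, where $v$ is a $G$-invariant vector field. Assume that
\begin{itemize}
\item[(a)] $G$ is compact and semi-simple, or
\item[(b)] $\dim X\geq2$ and $H$ acts irreducibly on $T_{[H]}X$.
\end{itemize}
Then at each order, the deformation space for quantizations with $\g$-symmetry is
$H^0(X;\Met^G)$, and the obstruction lies in $H^1(X;\Met^G)$. In fact the
obstruction is zero, whatever choices were made at lower orders.
\end{enumerate}
\end{Main}

This contains \cite[Theorem 1]{Ng}, where the $\g$-symmetry is shown to be
anomaly-free in the setting of (3) when $H^1(X)=0$. Part (2) and the last
sentence of (3) go further. We have made explicit two conventions that are tacit
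in \cite{Ng}, whose proof identifies $G$-invariant with $\g$-invariant tensors and
uses (b) to conclude that the isotropy fixes no tangent vector. These account for
the connectedness of $G$ and the condition $\dim X\geq2$; see Remark
\ref{RemHyp}. As in \cite{Ng}, the infrared regulator is kept throughout.

The proof in \cite{Ng} first quantizes the $\g$-symmetry at a single point. This
takes a spectral sequence for formal jets, a special class of counterterms, and a
Feynman diagram analysis of the isotropy algebra. The pointwise theories are then
assembled using two more spectral sequences. We omit the pointwise problem
altogether. In normal coordinates, a Killing field $\xi$ is the sum of a component
of $\nabla$ and an infinitesimal rotation of $T_pX$. Rotations need no
renormalization, so the symmetry $\xi$ is quantized as soon as $\nabla$ is.
Concretely, if $Z=e^{I[L]/\hbar}$ is the canonical global quantization, then
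\begin{equation}\label{eq:intro}
\exp(-c^aj_{\xi_a})\,Z
\end{equation}
is a quantization with $\g$-symmetry. Here the $c^a$ are ghosts and $j_\xi$ is an
explicit first order operator. The only computation with propagators is one
commutator (Lemma \ref{LemCartan}), which also shows that the global BV operator
squares to zero. From \cite{Cos} we take the general theorems on counterterms and
obstructions, as does \cite{Ng}. We use no result of \cite{Ng}.

Several ingredients are borrowed. The setup is that of \cite{Ng}, where the global
master equation is adapted from Li and Li \cite{LL}. Our proof of (1) is the one
in \cite{Ng}, except that we choose a canonical primitive in the manner of Fedosov
\cite{Fed}. The exponential in \eqref{eq:intro} is the automorphism of
Mathai-Quillen and Kalkman \cite{MQ,Kal}. Friedan \cite{Fr} already regarded
internal symmetry as an aspect of diffeomorphism covariance, and trading a
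nonlinear symmetry for a linear one plus a shift of the background is the idea of
the background field method \cite{HPS}. The closest analogue of our operator
$j_\xi$ that we know is the deformed Cartan formula for Fedosov connections
\cite{Neu,MN}.

The paper is organized as follows. Section 2 sets up the classical theory. Section
3 recalls Costello's theorem and derives the global master equation from a Cartan
calculus for rotations. Section 4 computes the cohomology groups for $G/H$.
Section 5 constructs the quantizations and proves Theorem \ref{Main}, and Section
6 illustrates the result on spheres. The appendix proves the Poincar\'e lemma for
jets.

\section{The Classical Theory in the BV Formalism}

Let $\g$, possibly zero, act on $X$ by Killing fields, and let $\xi_a$ be the
fields corresponding to a basis $e_a$. The dual basis $c^a$ consists of
\emph{ghosts} of degree one. With $c=c^ae_a$, the Chevalley-Eilenberg differential
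is $d_\g c=-\frac12[c,c]$. Our functionals have coefficients in
\[
\cA=\Omega^*(X)\otimes\Lambda^*\g^*,
\]
which are written on the left. Commutators are graded. (In \cite{Ng} the operator
$d_\g$ is generated by an anti-ghost term that enters no diagram. We use $d_\g$
directly.)

Let $D$ be the Levi-Civita exterior derivative and $R$ its curvature. We write
$a\cdot{}$ for the natural action of $a\in\so(T_pX)$ on any space built from
$T_pX$. In a local orthonormal frame, $D=d+\Gamma\cdot{}$ and
$R=d\Gamma+\frac12[\Gamma,\Gamma]$.

For a tensor bundle $\cT$, let $\Jet(\cT)$ be the bundle whose fiber at $p$
consists of formal tensors of the same type at the origin of $T_pX$. A tensor
field $T$ has a jet $\hat T$, the Taylor series of $\exp_p^*T$ in $y\in T_pX$.
Given $u\in T_pX$ with horizontal lift $u^h$, let $\omega(u)$ be the vector field
near $0\in T_pX$ such that $u^h+\omega(u)$ is annihilated by the differential of
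$\exp\colon TX\to X$. Then
\[
\nabla=D+\cL_\omega
\]
is the canonical flat connection on $\Jet(\cT)$, and $\nabla\hat T=0$. The
following standard fact is proved in the appendix.

\begin{Lemma}\label{LemJet}
The map $T\mapsto\hat T$ is a quasi-isomorphism from the space of sections of
$\cT$ to $(\Omega^*(X;\Jet(\cT)),\nabla)$. There is an operator $\nabla^{-1}$,
commuting with isometries between open subsets of $X$, such that
$\nabla\nabla^{-1}\alpha=\alpha$ for every closed $\alpha$ of positive degree.
\end{Lemma}

If $\xi$ is a Killing field, then $D\xi\colon y\mapsto D_y\xi$ is skew-symmetric,
and
\begin{equation}\label{eq:killing}
\hat\xi=-\omega(\xi)+(D\xi)y.
\end{equation}
Indeed, the flow of $\xi$ lifts to $TX$ with generator $\xi^h+(D\xi)y$. The flow
commutes with $\exp$, so $d\exp$ maps this generator to $\xi$. Subtracting
$\xi^h+\omega(\xi)$ leaves a vertical field that is still mapped to $\xi$, which is
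\eqref{eq:killing}.

At $p$, the field $\varphi$ and the anti-field $\psi$ are Schwartz maps from $\R^2$
to $V=T_pX$. As coordinates they have degrees $0$ and $-1$. Functionals are
translation-invariant formal power series in $\varphi$ and $\psi$, taken modulo
constants. Let $\la\cdot,\cdot\ra$ be the $L^2$ pairing and
$\Delta=-\pd_\mu\pd_\mu$. The BV bracket is
$\{F,F'\}=\la\pd_\psi F,\pd_\varphi F'\ra+(-1)^{|F|}\la\pd_\varphi F,\pd_\psi F'\ra$.
For a formal symmetric two-tensor $h$ and a formal vector field $v$, put
\[
S[h]=\frac12\int h_{ij}(\varphi)\,\pd_\mu\varphi^i\pd_\mu\varphi^j,
\qquad S[v]=\la v(\varphi),\psi\ra,
\]
and extend $\cA$-linearly. An element $a\in\so(V)$ is regarded as the vector field
$y\mapsto ay$. The classical action and interaction are
\begin{equation}\label{eq:S}
S=S[\hat g]+S[\omega+c^a\hat\xi_a],\qquad
I=\tfrac12\la\varphi,\Delta\varphi\ra-S.
\end{equation}
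Let $Q=-\la\Delta\varphi,\pd_\psi\ra$, and let $d_{CE}=d_\g+c^a\cL_{\hat\xi_a}$ be
the Chevalley-Eilenberg differential on jets. The operator $\nabla+d_{CE}$ squares
to zero and annihilates $\hat g$. In a local frame, these two facts say that
$I'=I+S[\Gamma]$ satisfies the classical master equation
\begin{equation}\label{eq:CME}
(d+d_\g+Q)I'+\tfrac12\{I',I'\}=0.
\end{equation}
The associated differential
$\delta=d+d_\g+Q+\{I',\cdot\}=D+d_\g-\{S,\cdot\}$ is independent of the frame.

Let $\cC^*$ be the complex of local functionals invariant under $\Iso(\R^2)$ and
under the rescaling
\begin{equation}\label{eq:scale}
R_\ell(\varphi,\psi)(x)=\big(\varphi(\ell x),\,\ell^2\psi(\ell x)\big).
\end{equation}
A scale-invariant term has two derivatives and no anti-field, or one anti-field
and no derivative. After integrating by parts and using $O(2)$-invariance, it is
$S[h]$ or $S[v]$ for a unique $h$ or $v$. Hence
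\begin{equation}\label{eq:C}
\cC^*=\Lambda^*\g^*\otimes\Omega^*\big(X;\Jet(TX)[1]\oplus\Jet(\Sym^2T^*X)\big),
\qquad \delta=\nabla+d_{CE}+\sigma,
\end{equation}
where $\sigma v=-\cL_v\hat g$ and $\sigma h=0$.

\section{Regularization and Renormalization}

Let $K_L=e^{-L\Delta}$, $P(\eps,L)=\int_\eps^LK_t\,dt$, and $P_L=P(0,L)$, so that
$K_L+\Delta P_L=1$. Set
\[
\pd_P=\tfrac12\la P\pd_\varphi,\pd_\varphi\ra,\qquad
\dv_L=\la K_L\pd_\varphi,\pd_\psi\ra,\qquad B_L=Q+\hbar\dv_L .
\]
Limits are taken in each Taylor coefficient, as tempered distributions. Vacuum
diagrams are set to zero. As usual, an identity involving $e^{I/\hbar}$ stands for
the identity among connected diagrams obtained by dividing by $e^{I/\hbar}$.

\begin{Definition}
A \emph{prequantization} of a local interaction $I$ is a family $I[L]$, $L>0$, of
the form
\[
e^{I[L]/\hbar}=\lim_{\eps\to0}e^{\hbar\pd_{P(\eps,L)}}e^{(I+I^{CT}(\eps))/\hbar},
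\]
where the counterterms $I^{CT}(\eps)$ are local and divisible by $\hbar$. We
require $I[L]$ to be $\Iso(\R^2)$-invariant and \emph{renormalizable}: each Taylor
coefficient of $I[\ell^2L]\circ R_\ell^{-1}$ is a polynomial in $\log\ell$.
\end{Definition}

This is Costello's strict renormalizability, the scaling condition imposed in
\cite{Ng} from Section 4 onward. Given an operator $\cD_L$, we call
\[
E[L]=\hbar\,e^{-I[L]/\hbar}\,\cD_L\,e^{I[L]/\hbar}
\]
the \emph{error}. A \emph{quantization modulo $\hbar^k$} is a prequantization
modulo $\hbar^k$ whose error vanishes modulo $\hbar^k$. The next theorem is all
that we need from \cite{Cos}. See Chapters 2--4 there for (i), and Chapter 5 for
(ii).

\begin{Theorem}[Costello]\label{ThmCos}
Fix a Euclidean space $V$, and let $\cA$ be the de Rham algebra of a manifold
tensored with $\Lambda^*\g^*$. Let $\cC^*$ denote the local functionals over $\cA$
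that are invariant under $\Iso(\R^2)$ and \eqref{eq:scale}. Let $I\in\cC^0$ be at
least cubic modulo the elements of positive degree in $\cA$, and let $k\geq1$.
\begin{enumerate}
\item[(i)] Every prequantization modulo $\hbar^k$ lifts to one modulo
$\hbar^{k+1}$. The lifts form a torsor for $\cC^0$, where $J$ acts by adding
$\hbar^kJ$ to the counterterms. A renormalization scheme selects one lift,
compatibly with $O(V)$ and with homomorphisms of $\cA$.\footnote{A scheme acts only
on scalar functions of $\eps$, which is why it has these compatibilities. If the
lift it produces is not renormalizable, one adds the unique local functional with
no scale-invariant component that makes it so.}
\item[(ii)] Suppose $I$ satisfies the classical master equation \eqref{eq:CME},
with differential $\delta$, and take $\cD_L=d+d_\g+B_L$. Then the sum of tree
diagrams is a quantization modulo $\hbar$. For any lift of a quantization modulo
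$\hbar^k$, the coefficient of $\hbar^k$ in $E[L]$ has a limit $O\in\cC^1$ as
$L\to0$, and $\delta O=0$. The lift is a quantization modulo $\hbar^{k+1}$ if and
only if $O=0$. Changing the lift by $\hbar^kJ$ changes $O$ by $\delta J$.
\end{enumerate}
\end{Theorem}

Thus the class of $O$ in $H^1(\cC)$ is the \emph{obstruction} to lifting a
quantization. When it vanishes, the lifts form a torsor for the cocycles of degree
zero. As in \cite{Ng}, lifts that differ by a coboundary are identified, so that
$H^0(\cC)$ is the \emph{deformation space}.

\subsection{Linear Symmetries}

For $a\in\so(V)$, define the odd operator
\[
\iota_a=\hbar^{-1}\la a\psi,\,\varphi+\hbar P_L\pd_\varphi\ra
=-\hbar^{-1}S[a]-N_a,\qquad N_a=\la\psi,aP_L\pd_\varphi\ra,
\]
and extend $\cA$-linearly in $a$. It is multiplication by $-S[a]/\hbar$,
transported to scale $L$.

\begin{Lemma}\label{LemCartan}
We have $[B_L,\iota_a]=a\cdot{}$, $\;[a\cdot{},\iota_b]=\iota_{[a,b]}$, and
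$[\iota_a,\iota_b]=0$.
\end{Lemma}

\begin{proof}
The second relation is $O(V)$-equivariance. The third holds because the components
of $\varphi+\hbar P_L\pd_\varphi$ commute, $P_L$ being symmetric. For the first,
put $r(M)=\la aM\varphi,\pd_\varphi\ra+\la aM\psi,\pd_\psi\ra$, so that
$r(1)=-a\cdot{}$. The Leibniz rule gives
\begin{align*}
[Q,S[a]]&=-\la\Delta\varphi,a\varphi\ra=0, & [\dv_L,S[a]]&=r(K_L),\\
[\dv_L,N_a]&=\la K_L\pd_\varphi,aP_L\pd_\varphi\ra=0, & [Q,N_a]&=r(\Delta P_L),
\end{align*}
where we used that $a$ is skew-symmetric and hence traceless. Therefore
$[B_L,\iota_a]=-r(K_L+\Delta P_L)=a\cdot{}$.
\end{proof}

\begin{Lemma}\label{LemVertex}
Let $\theta\in\cA^1\otimes\so(V)$, and put $\chi=\theta\psi$. Then
\begin{equation}\label{eq:shift}
(e^{\iota_\theta}F)(\varphi,\psi)
=e^{(\la\chi,\varphi\ra+\frac12\la\chi,P_L\chi\ra)/\hbar}\,F(\varphi+P_L\chi,\psi).
\end{equation}
Applied to $e^{I[L]/\hbar}$, this operator carries a prequantization of $I$ to the
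prequantization of $I-S[\theta]$ with the same counterterms.
\end{Lemma}

\begin{proof}
The two summands of
$\iota_\theta=\hbar^{-1}\la\chi,\varphi\ra+\la P_L\chi,\pd_\varphi\ra$ commute with
their commutator, so \eqref{eq:shift} is the Baker-Campbell-Hausdorff formula.
Conjugation by $e^{\hbar\pd_P}$ sends $\varphi$ to $\varphi+\hbar P\pd_\varphi$,
and $\la\chi,\varphi\ra=-S[\theta]$. Hence
\[
e^{\hbar\pd_{P(\eps,L)}}\,e^{-S[\theta]/\hbar}
=e^{\la\chi,\,\varphi+\hbar P(\eps,L)\pd_\varphi\ra/\hbar}\,e^{\hbar\pd_{P(\eps,L)}}.
\]
Apply both sides to $e^{(I+I^{CT}(\eps))/\hbar}$ and let $\eps\to0$. The limit
passes through \eqref{eq:shift} by the Banach-Steinhaus theorem, since
$P(\eps,L)\to P_L$ on Schwartz functions. Finally, $\iota_\theta$ is invariant
under $\Iso(\R^2)$ and under simultaneous rescaling of the fields and of $L$, so
the two conditions on a prequantization are preserved.
\end{proof}

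We will use the following identity of \cite{MQ,Kal} twice.

\begin{Lemma}\label{LemMQK}
Let $\mathsf d$ and $j_x$ be odd operators, depending linearly on $x$ in a
finite-dimensional Lie algebra, and put $\cL_x=[\mathsf d,j_x]$. Suppose that
$[j_x,j_y]=0$ and $[\cL_x,j_y]=j_{[x,y]}$. Let $\theta=\theta^ae_a$, where the
$\theta^a$ are odd scalars such that $\theta^a$ and
$\mathsf d\theta^a=[\mathsf d,\theta^a]$ graded-commute with all $j_x$ and $\cL_x$.
Then
\[
e^{j_\theta}\,\mathsf d\,e^{-j_\theta}
=\mathsf d+\cL_\theta-j_{\mathsf d\theta+\frac12[\theta,\theta]}.
\]
\end{Lemma}

\begin{proof}
We have $[j_\theta,\mathsf d]=\cL_\theta-j_{\mathsf d\theta}$ and
$[j_\theta,[j_\theta,\mathsf d]]=-j_{[\theta,\theta]}$. All higher commutators
vanish.
\end{proof}

\subsection{The Global Quantum Master Equation}

\begin{Definition}
The \emph{global quantum master equation} is $\cD_Le^{I[L]/\hbar}=0$, where
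\[
\cD_L=D+d_\g+B_L-\iota_R .
\]
\end{Definition}

Up to sign conventions, $\cD_L$ is the operator
$Q_L+d_1+\hbar\dv_L-S_R/\hbar$ of \cite[Section 6]{Ng}. The two summands of
$\iota_R$ are the terms written there as $S_R/\hbar$ and $R\circ P(0,L)$. From now
on, quantizations are taken with respect to $\cD_L$ and the interaction
\eqref{eq:S}.

In a local frame, Lemmas \ref{LemCartan} and \ref{LemMQK} with $\theta=\Gamma$ give
\begin{equation}\label{eq:flat}
\cD_L=e^{\iota_\Gamma}\,(d+d_\g+B_L)\,e^{-\iota_\Gamma}.
\end{equation}
In particular $\cD_L^2=0$.

\begin{Corollary}\label{CorObs}
Theorem \ref{ThmCos} holds globally on $X$ for $\cD_L$ and the complex
\eqref{eq:C}. It also holds for their pullbacks to $X\times[0,1]$.
\end{Corollary}

\begin{proof}
Part (i) is fiberwise and $O(V)$-equivariant, so it globalizes. For (ii), choose a
local frame. By Lemma \ref{LemVertex}, $e^{-\iota_\Gamma}$ turns prequantizations
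of $I$ into prequantizations of $I'=I+S[\Gamma]$, compatibly with the action of
$\cC^0$. Theorem \ref{ThmCos}(ii) applies to the latter by \eqref{eq:CME}. By
\eqref{eq:flat} and \eqref{eq:shift}, the two errors differ by the substitution
$\varphi\mapsto\varphi-P_L\Gamma\psi$. This substitution is invertible, is
independent of $\hbar$, and tends to the identity as $L\to0$. So the errors vanish
to the same order and have the same limit $O$, which is therefore independent of
the frame.
\end{proof}

\section{Cohomological Analysis}

In this section $X=G/H$, with $G$ connected and $H$ compact. Write
$W_1=T_{[H]}X$ and $W_2=\Sym^2W_1^*$. We use hypotheses (a) and (b) only through
the condition
\begin{equation}\label{eq:hyp}
H^1(G;\R)=H^2(G;\R)=0\qquad\text{or}\qquad W_1^H=0.
\end{equation}
The first alternative holds under (a) \cite{CE}. The second holds under (b), since
a nonzero fixed vector spans an invariant line.

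\begin{Proposition}\label{PropCoh}
Assume \eqref{eq:hyp}. Then $H^i(\cC)\cong H^i(G;\Met^G)$ for $i=0,1$, and every
class in $H^0(\cC)$ is represented by $S[\hat h]$ for a $G$-invariant tensor $h$.
Pullback to $G$ identifies $H^0(X;\Met^G)$ with $H^0(\cC)$, and $H^1(X;\Met^G)$
with a subspace of $H^1(\cC)$.
\end{Proposition}

\begin{proof}
Let $\Gamma(W)=(C^\infty(G)\otimes W)^H$ be the sections of $G\times_HW$. By Lemma
\ref{LemJet}, and since the ghost degree is bounded, $\cC^*$ is quasi-isomorphic
to the cone of $\sigma\colon C^*(\g;\Gamma(W_1))\to C^*(\g;\Gamma(W_2))$. This
gives exact sequences
\begin{equation}\label{eq:LES}
H^i(\g;\Gamma(W_1))\xrightarrow{\ \sigma\ }H^i(\g;\Gamma(W_2))
\longrightarrow H^i(\cC)\longrightarrow H^{i+1}(\g;\Gamma(W_1)).
\end{equation}
The algebra $\g$ acts on $C^\infty(G)$ by right-invariant vector fields. These
frame $TG$ and are preserved by right translation by $H$, so
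$C^*(\g;\Gamma(W))=(\Omega^*(G)\otimes W)^H$. Taking $H$-invariants is exact
because $H$ is compact, and translations act trivially on $H^*(G)$ because $G$ is
connected. Thus
\[
H^i(\g;\Gamma(W))=H^i(G)\otimes W^H.
\]
For $i=0$, the cokernel of $\sigma$ in \eqref{eq:LES} is $\Met^G$ by definition. If
$W_1^H=0$, the outer terms of \eqref{eq:LES} vanish and $\Met^G=W_2^H$. If
$H^1(G)=H^2(G)=0$, then \eqref{eq:LES} gives $H^0(\cC)=\Met^G$ and $H^1(\cC)=0$.
The first sentence follows in both cases. Lastly, $H^0(X)=H^0(G)=\R$, and
$H^1(X)\to H^1(G)$ is injective because a primitive on $G$ can be averaged over
$H$.
\end{proof}

\section{Global Quantization}

We return to an arbitrary Riemannian target and begin without ghosts.

\begin{Proposition}\label{PropLift}
Let $\g=0$. Every quantization modulo $\hbar^k$ has a canonical lift to a
quantization modulo $\hbar^{k+1}$. This lift commutes with isometries between open
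subsets of $X$.
\end{Proposition}

\begin{proof}
Take the lift selected by a fixed renormalization scheme. By \eqref{eq:C}, we have
$O=O_1+O_2$ with $O_1\in\Omega^1(X;\Jet(\Sym^2T^*X))$ and
$O_2\in\Omega^2(X;\Jet(TX))$. Since $\delta O=0$, we have $\nabla O_2=0$. Hence
$O-\delta\nabla^{-1}O_2=O_1-\sigma\nabla^{-1}O_2$. This is a $\delta$-closed
one-form with values in symmetric tensors, on which $\delta=\nabla$. So
$O=\delta J$ for
\[
J=\nabla^{-1}O_2+\nabla^{-1}\big(O_1-\sigma\nabla^{-1}O_2\big).
\]
Change the lift by $-\hbar^kJ$. Every step commutes with local isometries.
\end{proof}

A Killing field $\xi$ acts on forms with values in functionals by the Lie
derivative
\[
\cL_\xi=[D,i_\xi]-(D\xi)\cdot{},
\]
where $i_\xi$ is contraction. This action is linear in the fields. We call a
quantization without ghosts \emph{invariant} if $\cL_{\xi_a}I[L]=0$ for all $a$.
The sum of tree diagrams is invariant. Applying Proposition \ref{PropLift} to the
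local flows of the $\xi_a$ shows that the canonical lift of an invariant
quantization is invariant. To pass from this linear invariance to the nonlinear
$\g$-symmetry, define
\[
j_\xi=i_\xi-\iota_{D\xi}.
\]

\begin{Lemma}\label{LemKilling}
For Killing fields $\xi$ and $\eta$, we have $[\cD_L,j_\xi]=\cL_\xi$,
$\;[\cL_\xi,j_\eta]=j_{[\xi,\eta]}$, and $[j_\xi,j_\eta]=0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{LemCartan} and the $O(V)$-equivariance of $\iota$,
\[
[\cD_L,j_\xi]=[D,i_\xi]-(D\xi)\cdot{}-\iota_{D(D\xi)+i_\xi R}.
\]
A Killing field satisfies $D(D\xi)+i_\xi R=0$
\cite[Ch.~VI, Prop.~2.6]{KN}, which gives the first relation. The second holds
because $j_\eta$ is natural under isometries. The third follows from
$[\iota_a,\iota_b]=0$, since $D\xi$ and $D\eta$ have form degree zero.
\end{proof}

\begin{Theorem}\label{ThmSub}
The operator $\Phi=\exp(-c^aj_{\xi_a})$ carries invariant quantizations to
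quantizations with $\g$-symmetry, both modulo $\hbar^k$ and to all orders.
\end{Theorem}

\begin{proof}
Let $Z=e^{I[L]/\hbar}$ be invariant. We have
\[
\Phi=\exp(\iota_\theta)\exp(-c^ai_{\xi_a}),\qquad\theta=c^aD\xi_a,
\]
since the two exponents commute. The right factor is the automorphism
$dx^i\mapsto dx^i-c^a\xi_a^i$ of $\cA$, so it preserves prequantizations and
replaces $\omega$ by $\omega-c^a\omega(\xi_a)$ in the classical action. By Lemma
\ref{LemVertex}, the left factor adds $S[\theta]$ to the classical action. By
\eqref{eq:killing}, the net effect is to replace $\omega$ by
$\omega+c^a\hat\xi_a$. Thus $\Phi Z$ is a prequantization of the full action
\eqref{eq:S}.

Now apply Lemma \ref{LemMQK} to the operators of Lemma \ref{LemKilling} and the
element $c$. Since $d_\g c+\frac12[c,c]=0$, we obtain
\[
\cD_L\Phi Z=\Phi\,(\cD_L+c^a\cL_{\xi_a})Z=\Phi\,\cD_LZ.
\]
By \eqref{eq:shift}, the error of $\Phi Z$ is therefore obtained from that of $Z$
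by a substitution independent of $\hbar$.
\end{proof}

Call the quantizations $\Phi Z$ \emph{standard}. Every standard quantization modulo
$\hbar^k$ has a standard lift, by Proposition \ref{PropLift}. It remains to see
that other choices at lower orders cannot create an obstruction.

\begin{Proposition}\label{PropAll}
Let $X=G/H$ satisfy \eqref{eq:hyp}. Then every quantization with $\g$-symmetry
modulo $\hbar^k$ lifts to one modulo $\hbar^{k+1}$.
\end{Proposition}

\begin{proof}
By a \emph{path} we mean a quantization over $X\times[0,1]$. Its endpoints are its
restrictions to $t=0$ and $t=1$. If one endpoint $t=t_0$ of a path modulo $\hbar^k$
has a lift, then the path has a lift with that endpoint. Indeed, choose a
prequantization lifting the path and having the given endpoint. Its cocycle $O$
vanishes at $t_0$, so $O=\delta\int_{t_0}^tO$. This primitive also vanishes at
$t_0$, and we subtract $\hbar^k$ times it.

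Since standard quantizations lift, it now suffices to join every quantization
modulo $\hbar^k$ to a standard one by a path. For $k=1$ there is only one
quantization, and it is standard. Given a quantization modulo $\hbar^{k+1}$, join
its reduction to a standard one by induction, and lift this path so that it starts
at the given quantization. The endpoint at $t=1$ differs from a standard lift
$\Phi Z$ by $\hbar^k$ times a cocycle. By Proposition \ref{PropCoh}, this cocycle
is $S[\hat h]+\delta w$ with $h$ invariant and $w\in\cC^{-1}$. Change the path by
the cocycle $-\hbar^k\delta(tw)$. This fixes the endpoint at $t=0$, and the
endpoint at $t=1$ becomes $\Phi Z$ changed by $\hbar^kS[\hat h]$. The latter is
standard: changing $Z$ by $\hbar^kS[\hat h]$ gives another invariant quantization,
and $\Phi$ does not alter this counterterm, which has form degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
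Part (1) follows by iterating Proposition \ref{PropLift}. Starting the iteration
from the sum of tree diagrams gives an invariant quantization to all orders, and
Theorem \ref{ThmSub} then proves (2). For (3), Corollary \ref{CorObs} and
Proposition \ref{PropCoh} identify the deformation space with $H^0(X;\Met^G)$, and
$H^1(X;\Met^G)$ with a subspace of the group $H^1(\cC)$ containing the
obstruction. By Proposition \ref{PropAll}, the obstruction is the zero element of
this subspace.
\end{proof}

\begin{Remark}
In \cite{Ng} the obstruction is confined to $H^1(X;\Met^G)$ by allowing only
counterterms that are invariant under the isotropy group at $p$ and vanish on its
Lie algebra. We did not need this restriction. Standard quantizations satisfy it
automatically, because ghosts enter their counterterms only through
$c^a\xi_a(p)$. So imposing it does not change the deformation space.
\end{Remark}

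\section{Example: Spheres}

Let $X=SO(N)/SO(N-1)$ be the unit sphere, with $N\geq3$. At a point $p$, a Killing
field with $\xi(p)=0$ enters $\Phi Z$ only through the linear vertex $S[D\xi]$ and
has no counterterms. A complementary Killing field has $D\xi(p)=0$. With
$u=\xi(p)$, formula \eqref{eq:killing} then reads
\[
\hat\xi=-\omega(u)=u_\parallel+|y|\cot|y|\;u_\perp,
\]
where $u$ is decomposed along and orthogonally to $y$. Theorem \ref{ThmSub} says
that the first equality survives quantization: the counterterms of the nonlinear
generators are those of $\nabla$, contracted with $-u$. Here $\Met^G=\R g$, so
there is one coupling constant at each order, in agreement with \cite{BLZ,Ng}.

\begin{Remark}\label{RemHyp}
The circle shows that some condition such as $\dim X\geq2$ is needed in (b). Let
$X=G=U(1)$, with generator $\xi$. The cocycle $c\,S[\hat\xi]$, which rescales the
action of $\g$, has nonzero image in $H^1(\g;\Gamma(W_1))$, because $\xi$ is not of
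the form $[\xi,w]$. So the deformation space is larger than $\Met^G$. The line
$X=G=\R$ satisfies \eqref{eq:hyp} and is covered by our proof.

If $X$ is connected but $G$ is not, the master equation sees only the identity
component $G^0$, and $\Met^G$ should be read as $\Met^{G^0}$. Condition
\eqref{eq:hyp} holds for $G^0$ under (a), and also under (b) in the form used in
\cite{Ng}, namely that the isotropy algebra fixes no nonzero vector. Part (3) then
applies. Parts (1) and (2) are unaffected by these distinctions.
\end{Remark}

\appendix

\section{Jet Bundles}

We prove Lemma \ref{LemJet}; compare \cite{Sp}. The map
$(p,y)\mapsto(p,q)=(p,\exp_py)$ identifies a neighborhood of the zero section of
$TX$ with a neighborhood of the diagonal in $X\times X$. An element of
$\Omega^*(X;\Jet(\cT))$ becomes a form in the variable $p$ with values in $\cT_q$,
taken modulo forms vanishing to infinite order on the diagonal. By the definition
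of $\omega$, the connection $\nabla$ becomes the de Rham differential in $p$ at
fixed $q$.

Now use the coordinates $(q,z)$, where $p=\exp_qz$. Our forms become formal
differential forms in $z\in T_qX$ with coefficients in $\cT_q$, depending smoothly
on $q$, and $\nabla=d_z$. Let $e=z^i\pd_{z^i}$ be the Euler field. On terms of total
degree $m$ in $z$ and $dz$, we have $[d_z,i_e]=m$. Define $\nabla^{-1}=i_e/m$ for
$m>0$, and $\nabla^{-1}=0$ for $m=0$. Then $1-[\nabla,\nabla^{-1}]$ is the
projection onto the terms with $m=0$. These are the zero-forms depending on $q$
alone, that is, the jets $\hat T$. The construction uses only the exponential map,
so it commutes with local isometries. \qed

\begin{thebibliography}{BBBCD}

\bibitem[BBBCD]{BBBCD} C. Becchi, A. Blasi, G. Bonneau, R. Collina, and F. Delduc.
\textit{Renormalizability and infrared finiteness of non-linear $\sigma$-models: a
regularization-independent analysis for compact coset spaces.} Comm. Math. Phys.
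120 (1988), 121--148.

\bibitem[BLZ]{BLZ} E. Br\'ezin, J. C. Le Guillou, and J. Zinn-Justin.
\textit{Renormalization of the nonlinear $\sigma$ model in $2+\eps$ dimensions.}
Phys. Rev. D 14 (1976), 2615--2621.

\bibitem[CE]{CE} C. Chevalley and S. Eilenberg. \textit{Cohomology theory of Lie
groups and Lie algebras.} Trans. Amer. Math. Soc. 63 (1948), 85--124.

\bibitem[Cos]{Cos} K. Costello. \textit{Renormalization and effective field
theory.} Math. Surveys and Monographs 170, Amer. Math. Soc., 2011.

\bibitem[Fed]{Fed} B. Fedosov. \textit{A simple geometrical construction of
deformation quantization.} J. Diff. Geom. 40 (1994), 213--238.

\bibitem[Fr]{Fr} D. Friedan. \textit{Nonlinear models in $2+\eps$ dimensions.} Ann.
Phys. 163 (1985), 318--419.

\bibitem[GW]{GW} R. Grady and B. Williams. \textit{Homotopy RG flow and the
non-linear $\sigma$-model.} arXiv:1710.05973.

\bibitem[HPS]{HPS} P. Howe, G. Papadopoulos, and K. Stelle. \textit{The background
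field method and the non-linear $\sigma$-model.} Nucl. Phys. B 296 (1988), 26--48.

\bibitem[Kal]{Kal} J. Kalkman. \textit{BRST model for equivariant cohomology and
representatives for the equivariant Thom class.} Comm. Math. Phys. 153 (1993),
447--463.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu. \textit{Foundations of differential
geometry.} Vol. I. Interscience, 1963.

\bibitem[LL]{LL} Q. Li and S. Li. \textit{On the B-twisted topological sigma model
and Calabi-Yau geometry.} J. Diff. Geom. 102 (2016), 409--484.

\bibitem[MQ]{MQ} V. Mathai and D. Quillen. \textit{Superconnections, Thom classes,
and equivariant differential forms.} Topology 25 (1986), 85--110.

\bibitem[MN]{MN} M. F. M\"uller-Bahns and N. Neumaier. \textit{Some remarks on
$\g$-invariant Fedosov star products and quantum momentum mappings.} J. Geom. Phys.
50 (2004), 257--272.

\bibitem[Neu]{Neu} N. Neumaier. \textit{Local $\nu$-Euler derivations and Deligne's
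characteristic class of Fedosov star products and star products of special type.}
arXiv:math/9905176.

\bibitem[Ng]{Ng} T. Nguyen. \textit{Quantization of the nonlinear sigma model
revisited.} J. Math. Phys. 57 (2016), 082301. arXiv:1408.4466.

\bibitem[Sp]{Sp} D. C. Spencer. \textit{Overdetermined systems of linear partial
differential equations.} Bull. Amer. Math. Soc. 75 (1969), 179--239.

\end{thebibliography}

\end{document}
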